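\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{la}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\numberwithin{equation}{section}

\begin{document}
\title[Infinitely many cyclotomic towers]{Elliptic curves over the compositum of infinitely many cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any elliptic curve $E/\Q$ with $L(E,1)\neq 0$, we construct an infinite set $S$ of primes such that $E$ has only finitely many points over the compositum of the cyclotomic $\Z_\ell$-extensions, $\ell\in S$. Moreover, if $E$ has no complex multiplication and is not one of at most two exceptional members of its twist family, then $S$ can be chosen so that the same holds over the compositum of the fields $\Q(\mu_{\ell^\infty})^+$, $\ell\in S$. For these curves this extends the theorem of Kato and Rohrlich from finite to infinite sets of primes, and proves new cases of a conjecture of Mazur and Rubin.
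\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$, with newform $f=\sum a_ne^{2\pi inz}$. For a suitable period $\Omega>0$, the modular symbol
\[ [x]=\frac{2}{\Omega}\operatorname{Re}\Big(2\pi i\int_{i\infty}^x f(z)\,dz\Big),\qquad x\in\Q/\Z, \]
takes integer values. For every prime $\ell\nmid N$ it satisfies
\begin{equation}\label{dist}
\sum_{\ell y=x}[y]=a_\ell[x]-[\ell x].
\end{equation}
This is the defining relation of the universal ordinary distribution, with the Euler factor of the zeta function replaced by that of $E$.

Relations of this kind are the basis of the theory of Euler systems, whose purpose is to control class groups and Mordell--Weil groups over cyclotomic fields. For a set $S$ of primes, let $\B_S$ be the compositum of the cyclotomic $\Z_\ell$-extensions of $\Q$ for $\ell\in S$. Let $\F_S$ be the compositum of all abelian number fields of odd degree which are unramified outside $S$. When $S$ is a finite set of good primes, Kato's Euler system \cite{Kato} and the nonvanishing theorem of Rohrlich \cite{Rohrlich} show that $E(\B_S)$ and $E(\F_S)$ are finitely generated. Mazur and Rubin \cite{MR} conjecture finite generation over every real abelian field with only finitely many subfields of degree $2$, $3$ or $5$. One of their examples is $\B_S$ with $S$ the set of all primes. As far as we know, the conjecture has not been proved for any elliptic curve over any field $\B_S$ with $S$ infinite.

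Two methods have been used since Rohrlich's work. Chinta \cite{Chinta} showed analytically that $L(E,\chi,1)\ne0$ when $\chi$ has large prime conductor $m$ and order at least $m^{7/8+\varepsilon}$; see \cite{DK,Stab} for later work. The conductor of a character of $\B_S$ can be the square of its order, which is far outside this range. Fearnley, Kisilevsky and Kuwata \cite{FKK} treated characters of prime order by reducing \eqref{dist} modulo that prime. Kriz and Nordentoft \cite{KN} and Fischer and Nordentoft \cite{FN} developed this idea for composite orders. In these papers, as in \cite{MRstab}, the order is given first and the ramified primes are then chosen to suit it. For a $\Z_\ell$-extension there is no such choice.

Ouyang \cite{Ouyang} explained Kolyvagin's classes by studying the invariants of the universal distribution of level $r$ modulo a fixed integer $M$, as primes are added to $r$. In this paper we also add primes to the level, but we let the modulus grow with them. It then becomes large compared with the values of the distribution, and the two methods above together cover every character. We prove:

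\begin{theoa}[Abridged Form]
Suppose that $L(E,1)\neq0$. There is a set $S$ of primes, with $\frac19\log x+O(1)$ elements up to $x$, such that $L(E,\chi,1)\ne0$ for every character $\chi$ of $\Gal(\B_S/\Q)=\prod_{\ell\in S}\Z_\ell$, and
\[ E(\B_S)=E(\Q). \]
In particular $E(\B_S)$ is finite.
\end{theoa}

The Unabridged Form, in $\S5$, shows that every sufficiently lacunary set of large primes with $a_\ell\neq0,1$ has the same nonvanishing property. It also says what remains true in positive rank. Next we allow tame ramification as well. Write $E^D$ for the quadratic twist of $E$ by a squarefree integer $D$.

\begin{theob}
Suppose that $E$ has no complex multiplication. For all but at most two of the $D$ with $L(E^D,1)\ne0$, there is an infinite set $S$ of primes $\ell\equiv3\pmod4$ such that $L(E^D,\chi,1)\neq0$ for every character $\chi$ of $\Gal(\F_S/\Q)$, and
\[ E^D(\F_S)=E^D(\Q). \]
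If $E$ has complex multiplication by a field other than $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, the same holds with no exceptional $D$.
\end{theob}

Here $\F_S$ is the compositum of the real cyclotomic towers $\Q(\mu_{\ell^\infty})^+$, $\ell\in S$. According to \cite{Goldfeld}, the condition $L(E^D,1)\neq0$ holds for half of all $D$. We do not prove the full conjecture of Mazur and Rubin: our sets $S$ are sparse, and our finiteness results need analytic rank zero.

The notations are collected in $\S2$. In $\S3$ we show that a vanishing twist forces a divisibility at a lower level, and we bound the primes by which such a divisibility is possible. Characters of large order are treated in $\S4$. Theorem A is proved in $\S5$ and Theorem B in $\S6$.

\section{Notations}

A \emph{character} is a character of finite order of $\Gal(\Q^{ab}/\Q)$, identified with a primitive Dirichlet character. From now on all characters have odd order and conductor prime to $N$; in particular they are even. The number of distinct prime factors of $n$ is denoted by $\omega(n)$. For a character $\chi$, put
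\begin{itemize}
\item $m(\chi):=$ the conductor of $\chi$, and $\tau(\chi):=$ its Gauss sum,
\item $\Z[\chi]:=$ the ring generated by the values of $\chi$,
\item $i(\chi):=\varphi(m(\chi))/\ord\chi$, the size of the kernel of $\chi$ on $(\Z/m(\chi)\Z)^\times$,
\item $L(\chi):=L(E,\chi,1)$.
\end{itemize}
For a multiple $M$ of $m(\chi)$, put
\begin{itemize}
\item $\theta_M(\chi):=\sum_{a\in(\Z/M\Z)^\times}\chi(a)[a/M]\in\Z[\chi]$,
\item $\theta(\chi):=\theta_{m(\chi)}(\chi)$.
\end{itemize}
For a set $T$ of primes not dividing $6N$, put
\begin{itemize}
\item $X_T:=$ the group of characters of $\Gal(\B_T/\Q)$, and $X_\ell:=X_{\{\ell\}}$,
\item $Y_T:=$ the group of characters of $\Gal(\F_T/\Q)$, and $Y_\ell:=Y_{\{\ell\}}$,
\item $r_T:=\prod_{p\in T}p$, if $T$ is finite.
\end{itemize}
Thus $X_T=\bigoplus_{\ell\in T}X_\ell$ and $Y_T=\bigoplus_{\ell\in T}Y_\ell$. An element of $X_\ell$ of order $\ell^k>1$ has conductor $\ell^{k+1}$. If $T$ is finite and $\chi\in Y_T$, then $p^{k+1}\mid m(\chi)$ implies $p^k\mid\ord\chi$, so
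\begin{equation}\label{index}
i(\chi)\le r_T.
\end{equation}
Implied constants may depend on $E$ and $\varepsilon$. Any other dependence will be indicated.

\section{The modular symbol distribution and its congruences}

\subsection{Known results}
The first proposition is due to Birch and Manin; see \cite{Manin} and \cite[$\S\S$1--2]{MR}, where \eqref{dist} can also be found. The bound in it holds because the continued fraction of $a/m$ expresses $[a/m]$ as a sum of $O(\log 2m)$ terms from a fixed finite set.

\begin{prop}\label{fact}
1). There is a constant $C\ge1$, depending only on $E$ and $\Omega$, such that $|[a/m]|\le C\log 2m$ for all $a\in\Z$ and $m\geq1$.

2). For every character $\chi$ one has $\theta(\chi)=2\tau(\chi)L(\bar\chi)/\Omega$.
\end{prop}

Since $L(\bar\chi)=\overline{L(\chi)}$, the conditions $L(\chi)=0$ and $\theta(\chi)=0$ are equivalent. They depend only on the Galois conjugacy class of $\chi$. We pass from $L$-values to points by the following theorems of Kato \cite[Corollary 14.3]{Kato} and Ribet \cite{Ribet}.

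\begin{prop}\label{kato}
1). If $F$ is an abelian number field and $L(E,\chi,1)\ne0$ for all characters $\chi$ of $\Gal(F/\Q)$, then $E(F)$ is finite.

2). The torsion subgroup of $E(\Q^{ab})$ is finite.
\end{prop}

By 2), there is an integer $n_E$ such that all this torsion is defined over $\Q(\mu_{n_E})$. Suppose that $F$ is an abelian extension of $\Q$, possibly infinite, which is unramified at the primes dividing $n_E$. Then $F\cap\Q(\mu_{n_E})=\Q$. If no twist by a character of $\Gal(F/\Q)$ vanishes, then $E(F)$ is torsion by 1), and hence $E(F)=E(\Q)$.

\subsection{Descent of a vanishing twist}

\begin{la}\label{norm}
Let $\chi$ be a character of conductor $m$ and let $\ell\nmid N$ be a prime.

1). If $\ell\nmid m$ and $\zeta=\chi(\ell)$, then $\theta_{m\ell}(\chi)=(a_\ell-\zeta-\zeta^{-1})\theta(\chi)$, and for $n\ge2$
\[ \theta_{m\ell^n}(\chi)\equiv a_\ell^{n-2}(a_\ell-\zeta)(a_\ell-\zeta^{-1})\theta(\chi)\pmod{\ell\Z[\chi]}. \]

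2). If $\ell\mid m$, then $\theta_{m\ell^n}(\chi)\equiv a_\ell^n\theta(\chi)\pmod{\ell\Z[\chi]}$ for $n\ge0$.
\end{la}

\begin{proof}
Suppose that $\ell\nmid m$ and that $a$ is a unit modulo $m$. The solutions of $\ell y=a/m$ are the $b/m\ell$ with $b\equiv a\pmod m$. Exactly one of them has $\ell\mid b$, and it equals $a'/m$ with $\ell a'\equiv a\pmod m$. By \eqref{dist}, the sum of $[y]$ over the others is $a_\ell[a/m]-[\ell a/m]-[a'/m]$. This gives the first formula.

Now let $M$ be divisible by $m$ and by $\ell$. Every lift to $\Z/M\ell\Z$ of a unit modulo $M$ is a unit, so \eqref{dist} gives
\[ \theta_{M\ell}(\chi)=a_\ell\theta_M(\chi)-\sum_{a\in(\Z/M\Z)^\times}\chi(a)\Big[\frac{a}{M/\ell}\Big]. \]
The last sum is $0$ if $m\nmid M/\ell$. Otherwise it is $\ell\,\theta_{M/\ell}(\chi)$ when $\ell^2\mid M$, and $(\ell-1)\theta_{M/\ell}(\chi)$ when $\ell^2\nmid M$. Both congruences follow by induction on $n$.
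\end{proof}

\begin{la}\label{divide}
Let $\chi$ and $\kappa$ have conductors dividing $M$. Suppose that $\ord\kappa=q^k>1$, where $q$ is a prime not dividing $\ord\chi$. If $\theta_M(\chi\kappa)=0$, then $\theta_M(\chi)\in q\Z[\chi]$.
\end{la}

\begin{proof}
Write $\kappa(a)=\eta^{j(a)}$ with $\eta$ a root of unity of order $q^k$ and $j(a)\ge0$. The polynomial $\sum_a\chi(a)[a/M]t^{j(a)}$ vanishes at $\eta$. The cyclotomic polynomial $\Phi_{q^k}$ is monic and irreducible over $\Q(\chi)$, so it divides this polynomial in $\Z[\chi][t]$. Now put $t=1$.
\end{proof}

It is important that we get divisibility by $q$ itself, and not merely by one prime above $q$. Applying the two lemmas with $M$ the conductor of the vanishing twist, we obtain

\begin{prop}\label{descent}
Let $\chi$ be a character, let $\ell\nmid 6N$ be a prime, and put $\zeta=\chi(\ell)$.

1). Let $\psi$ have conductor $\ell\nmid m(\chi)$ and prime order $q\nmid\ord\chi$. If $L(\chi\psi)=0$, then
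\[ (a_\ell-\zeta-\zeta^{-1})\theta(\chi)\in q\Z[\chi]. \]

2). Let $1\neq\kappa\in X_\ell$, and suppose that $\ell\nmid a_\ell\ord\chi$. If $L(\chi\kappa)=0$, then
\[ \begin{cases}(a_\ell-\zeta)(a_\ell-\zeta^{-1})\theta(\chi)\in\ell\Z[\chi],&\text{if }\ell\nmid m(\chi);\\ \theta(\chi)\in\ell\Z[\chi],&\text{if }\ell\mid m(\chi).\end{cases} \]
\end{prop}

\subsection{A lemma on sizes}
Put
\[ H(\chi):=2C\cdot2^{\omega(\ord\chi)}\,i(\chi)\log 2m(\chi). \]
When the ramified primes are fixed, this grows only like the logarithm of the conductor.

\begin{la}\label{size}
Let $\chi$ be a character with $L(\chi)\neq0$, and let $q$ be a prime.

1). If $q>H(\chi)$, then $\theta(\chi)\notin q\Z[\chi]$.

2). Suppose that $q>H(\chi)^2$ and that $\ord\chi$ is prime to $6$. Let $\zeta$ be a nonzero value of $\chi$ and let $c\in\Z$. If $(c-\zeta-\zeta^{-1})\theta(\chi)\in q\Z[\chi]$, then $c\equiv2\pmod q$.
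\end{la}

\begin{proof}
Let $d=\ord\chi$ and $m=m(\chi)$, and write $\chi(a)=\eta^{j(a)}$ with $\eta$ of order $d$. Let $A=\Z[t]/(t^d-1)$. Evaluation at $\eta$ maps $A$ onto $\Z[\chi]$ with kernel $\Phi_dA$. Set
\[ x=\sum_{a\in(\Z/m\Z)^\times}[a/m]\,t^{j(a)},\qquad P=\prod_{p\mid d}(1-t^{d/p}),\qquad y=Px. \]
Each coefficient of $x$ is a sum of $i(\chi)$ modular symbols. By Proposition~\ref{fact}, the coefficients of $y$ have absolute value at most $H(\chi)/2$. Moreover $y(\eta)=P(\eta)\theta(\chi)\ne0$.

Since $P$ vanishes at all the imprimitive $d$-th roots of unity, $P\Phi_d=0$ in $A$. Hence for $u\in A$,
\[ u(\eta)\theta(\chi)\in q\Z[\chi]\ \Longrightarrow\ ux\in qA+\Phi_dA\ \Longrightarrow\ uy\in qA. \]
Taking $u=1$ proves 1).

For 2), write $\zeta=\eta^j$ and take $u=c-t^j-t^{-j}$. Then $y':=(t^j+t^{-j})y$ is congruent to $cy$ modulo $q$. So $q$ divides all $2\times2$ minors formed from the coefficients of $y$ and $y'$. These minors have absolute value at most $H(\chi)^2<q$, so they are zero and $y'$ is a rational multiple of $y$. Evaluating at $\eta$, we get $\zeta+\zeta^{-1}\in\Q$. As the order of $\zeta$ is prime to $6$, this forces $\zeta=1$. Now $(c-2)\theta(\chi)\in q\Z[\chi]$, and 1) gives $q\mid c-2$.
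\end{proof}

\section{Characters of large order}

Lemma~\ref{size} is useless once the conductor of $\chi$ is too large in terms of $q$. For such characters we use the following proposition. Its proof is Chinta's mollified Galois average \cite{Chinta}. We give it in full because we need a bound that is uniform over composite conductors.

\begin{prop}\label{analytic}
There is a constant $m_0=m_0(E)$ with the following property. If $L(\chi)=0$ and $m(\chi)\ge m_0$, then $m(\chi)<i(\chi)^9$.
\end{prop}

\begin{proof}
Put $m=m(\chi)$, and suppose that $L(\chi)=0$ and $i(\chi)\le m^{1/9}$. We show that $m$ is bounded.

Let $K(n)$ be the average of $\xi(n)$ over the Galois conjugates $\xi$ of $\chi$. If $\chi(n)$ is a root of unity of order $e$, then $K(n)=\mu(e)/\varphi(e)$. For each $e\mid\ord\chi$ there are $i(\chi)\varphi(e)$ such classes $n$ modulo $m$. Hence $K(1)=1$ and
\[ V:=\sum_{n\bmod m}|K(n)|=2^{\omega(\ord\chi)}i(\chi)\ll m^{1/9+\varepsilon}. \]

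Let $b_n=a_n/n$, and let $(c_n)$ be the inverse of $(b_n)$ under Dirichlet convolution. By the Euler product and Hasse's bound, $b_n$ and $c_n$ are $O(n^{-1/2+\varepsilon})$. Let $w$ be the root number of $E$. For each conjugate $\xi$, the functional equation of the twist gives
\[ 0=L(\xi)=\sum_{n\ge1}b_n\xi(n)e^{-n/U}+w\,\xi(N)\frac{\tau(\xi)^2}{m}\sum_{n\ge1}b_n\bar\xi(n)e^{-n/U'} \]
whenever $U,U'>0$ and $UU'=Nm^2/4\pi^2$. Take $U=m^{3/2}$, so that $U'\asymp m^{1/2}$, and put $Z=m^{1/4}$. Multiply by $\sum_{k\le Z}c_k\xi(k)$ and average over $\xi$. We obtain $0=\Sigma_1+\Sigma_2$, corresponding to the two sums.

We have $\Sigma_1=\sum_ng_nK(n)$, where
\[ g_n=\sum_{k\mid n,\ k\le Z}c_kb_{n/k}\,e^{-n/kU}. \]
For $n\le Z$ all divisors of $n$ occur. So $g_1=1+O(1/U)$, and $g_n=O(n/U)$ for $1<n\le Z$. These terms contribute $1+O(Z^2/U)=1+O(1/m)$. For $n>Z$ we have $g_n\ll n^{-1/2+\varepsilon}e^{-n/UZ}$. The sum of this bound over the $n>Z$ in any one class modulo $m$ is
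\[ \ll m^\varepsilon\big(Z^{-1/2}+(UZ)^{1/2}/m\big)\ll m^{-1/8+\varepsilon}. \]
Therefore $\Sigma_1=1+O(Vm^{-1/8+\varepsilon})$.

For a unit $h$ modulo $m$, the average of $\xi(h)\tau(\xi)^2$ is
\[ \sum_{u\in(\Z/m\Z)^\times}K(hu)\sum_{xy\equiv u\ (m)}e^{2\pi i(x+y)/m}\ll Vm^{1/2+\varepsilon}, \]
by Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK}. Apply this with $h=Nk/n$; the terms with $(kn,m)>1$ are zero. We find
\[ \Sigma_2\ll Vm^{-1/2+\varepsilon}Z^{1/2}U'^{1/2}\ll Vm^{-1/8+\varepsilon}. \]
Altogether $1\ll m^{-1/72+\varepsilon}$, so $m$ is bounded.
\end{proof}

\section{Study of $E(\B_S)$}

\subsection{Adding one prime}
Let $\mathcal P$ be the set of primes $\ell\nmid Nn_E$ with $\ell\ge\max(7,m_0)$ and $a_\ell\neq0,1$. By Hasse's bound, $a_\ell\not\equiv0,1\pmod\ell$ for $\ell\in\mathcal P$. If $E$ has no complex multiplication, then $\mathcal P$ has density $1$ by Serre \cite{Serre}. Otherwise it has density $1/2$. Indeed, by Deuring's theorem $a_\ell\neq0$ exactly at the split primes, up to finitely many; and $a_\ell=1$ forces $4\ell-1$ to be a square times the absolute discriminant of the field of complex multiplication, which happens for $O(\sqrt x)$ primes $\ell\leq x$.

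\begin{la}\label{wild}
Let $\ell\in\mathcal P$. Let $\chi$ have conductor prime to $\ell$ and order prime to $6\ell$. If $L(\chi)\ne0$ and $\ell>H(\chi)^2$, then $L(\chi\kappa)\ne0$ for all $\kappa\in X_\ell$.
\end{la}

\begin{proof}
Choose $c\in\Z$ with $a_\ell c\equiv a_\ell^2+1\pmod\ell$, and put $\zeta=\chi(\ell)$. Then
\[ (a_\ell-\zeta)(a_\ell-\zeta^{-1})\equiv a_\ell(c-\zeta-\zeta^{-1})\pmod{\ell\Z[\chi]}. \]
If $L(\chi\kappa)=0$, then Proposition~\ref{descent} and Lemma~\ref{size} give $c\equiv2\pmod\ell$. This means that $\ell\mid(a_\ell-1)^2$, a contradiction.
\end{proof}

Let $T\subset\mathcal P$ be finite and let $\ell\in\mathcal P\setminus T$. We say that $\ell$ \emph{extends} $T$ if
\[ L(\chi)\neq0\ \Longrightarrow\ L(\chi\kappa)\ne0\qquad\text{for all }\chi\in X_T,\ \kappa\in X_\ell. \]
Only finitely many characters need to be considered. Indeed, if $\kappa\neq1$ and $L(\chi\kappa)=0$, then Proposition~\ref{analytic} and \eqref{index} give
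\begin{equation}\label{small}
m(\chi)\le m(\chi\kappa)<(r_T\ell)^9.
\end{equation}

\begin{prop}\label{lacunary}
There is a constant $\ell_0=\ell_0(E)$ such that $\ell$ extends $T$ whenever $\ell\ge\max(\ell_0,r_T^4)$.
\end{prop}

\begin{proof}
Let $\chi\in X_T$ satisfy \eqref{small}. We have $2^{\omega(\ord\chi)}\le2^{|T|}\le r_T^{1/2}$ and $i(\chi)\le r_T$. Hence
\[ H(\chi)\ll r_T^{3/2}\log\ell\le\ell^{3/8}\log\ell, \]
with a constant independent of $T$. So Lemma~\ref{wild} applies for large $\ell$.
\end{proof}

\subsection{Counting the primes which fail}
Proposition~\ref{lacunary} only produces sets of doubly exponential growth. For a denser set, $\ell$ must be much smaller than $r_T$, and Lemma~\ref{size} no longer applies. We count the possible obstructions instead. Let $I_j$ be the interval $(e^{9j},e^{9j+9}]$.

\begin{prop}\label{dense}
There is a constant $k_0=k_0(E)$ with the following property. Let $k\ge k_0$, and let $T=\{\ell_j:k_0\le j<k\}$ with $\ell_j\in\mathcal P\cap I_j$. Then some $\ell\in\mathcal P\cap I_k$ extends $T$.
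\end{prop}

\begin{proof}
Take $k_0\ge3$ large and put $x=e^{9k+9}$. Then $\mathcal P\cap I_k$ has at least $\pi(x)/3$ elements. We discard two kinds of primes.

First discard the $\ell$ with $\ell\equiv1\pmod p$ for some $p\in T$. We use the Brun--Titchmarsh inequality for $p\le\sqrt x$ and the trivial bound for $p>\sqrt x$. The number of these primes is
\[ \ll\pi(x)\sum_{p\in T}\frac1p+k\sqrt x\ll e^{-9k_0}\pi(x)+k\sqrt x. \]

Next let $W$ be the set of $\chi\in X_T$ with $L(\chi)\neq0$ and $m(\chi)\le e^{81k^2}$. Discard the $\ell$ such that $\theta(\chi)\in\ell\Z[\chi]$ for some $\chi\in W$. This condition depends only on the conjugacy class of $\chi$. The group $X_T$ has at most one cyclic subgroup of each order, so the class of $\chi$ is determined by its conductor $\prod\ell_j^{n_j}$. Here $\sum jn_j\le9k^2$. The number of partitions of $n$ is at most $\exp(\pi\sqrt{2n/3})$, so $W$ consists of $O(k^2e^{\pi\sqrt6\,k})$ classes.

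Fix $\chi\in W$, and let $g$ be the product of the primes of $I_k$ which divide $\theta(\chi)$ in $\Z[\chi]$. Then $\theta(\chi)/g$ is a nonzero algebraic integer, so some conjugate of $\theta(\chi)$ has absolute value at least $g$. By Proposition~\ref{fact}, $\log g\ll k^2$. Thus $g$ has $O(k)$ prime factors. Since $\pi\sqrt6<8$, we discard $O(e^{8k})$ primes in this step.

As $\pi(x)\asymp e^{9k}/k$, some $\ell\in\mathcal P\cap I_k$ remains if $k_0$ is large enough. We claim that it extends $T$. Suppose that $\chi\in X_T$ and $\kappa\in X_\ell$ satisfy $L(\chi)\ne0$ and $L(\chi\kappa)=0$. We have
\[ \log(r_T\ell)\le9\sum_{j=1}^k(j+1)\le9k^2, \]
so $\chi\in W$ by \eqref{small}. By Proposition~\ref{descent},
\[ (a_\ell-\zeta)(a_\ell-\zeta^{-1})\theta(\chi)\in\ell\Z[\chi],\qquad\zeta=\chi(\ell). \]
Since $\theta(\chi)\notin\ell\Z[\chi]$, one of the first two factors lies in a prime ideal above $\ell$. The order of $\zeta$ is prime to $\ell$, so it is unchanged by reduction modulo this ideal, and hence it divides $\ell-1$. This order is a product of primes of $T$, none of which divides $\ell-1$. Therefore $\zeta=1$ and $a_\ell\equiv1\pmod\ell$, a contradiction.
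\end{proof}

\subsection{Proof of Theorem A}
Call a set $S\subseteq\mathcal P$ \emph{stable} if each $\ell\in S$ extends $S_{<\ell}:=\{p\in S:p<\ell\}$.

\begin{theoa}[Unabridged Form]
Let $E$ be any elliptic curve over $\Q$.

1). A set $S\subseteq\mathcal P$ is stable if $\ell\ge\max(\ell_0,r_{S_{<\ell}}^4)$ for all $\ell\in S$. In particular every infinite subset of $\mathcal P$ contains an infinite stable set.

2). There is a stable set with $\frac19\log x+O(1)$ elements up to $x$.

3). Let $S$ be stable, and let $\chi=\kappa_1\cdots\kappa_s$ with $s\geq1$ and $\kappa_j\in X_{p_j}$, where $p_1<\dots<p_s$ lie in $S$. If $L(\kappa_1)\ne0$, then $L(\chi)\ne0$.

4). If $S$ is stable and $L(E,1)\ne0$, then $L(\chi)\neq0$ for all $\chi\in X_S$, and $E(\B_S)=E(\Q)$ is finite.
\end{theoa}

\begin{proof}
Part 1) is Proposition~\ref{lacunary}. For 2), apply Proposition~\ref{dense} for $k=k_0,k_0+1,\dots$ in turn. This gives a stable set with exactly one prime in each $I_k$, $k\ge k_0$. Part 3) follows from the definition by induction on $s$. If $L(E,1)\ne0$, the induction can start at the trivial character, so no twist vanishes. The last assertion then follows from Proposition~\ref{kato} and the paragraph after it.
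\end{proof}

\begin{rem}
Suppose that $L(E,1)=0$. By 3), the nonvanishing of all nontrivial twists in $X_S$ is reduced to the same question for each single tower $X_\ell$, $\ell\in S$. We cannot settle that question for infinitely many $\ell$. This is the only reason for the hypothesis $L(E,1)\ne0$ in Theorem A.
\end{rem}

\section{Study of $E(\F_S)$}

The group $Y_\ell$ is the product of $X_\ell$ and the group of characters modulo $\ell$ of odd order. A character of the second kind is within reach of Proposition~\ref{descent} if its order is prime, and of Proposition~\ref{analytic} if its order is $(\ell-1)/2$. We shall use primes $\ell$ for which no other orders occur.

\subsection{Almost prime values of $(\ell-1)/2$}
Call a prime $\ell\equiv11\pmod{12}$ \emph{admissible} if $(\ell-1)/2$ is either a prime, or a product $qq'$ of two primes with $\ell^{1/4}\le q\le\sqrt\ell/5$.

We need the following result of Heath-Brown \cite[Lemma 1]{HB}. Let $u,v$ be coprime positive integers with $16\mid v$ and $((u-1)/2,v)=1$. Then there are $\alpha>1/4$ and $\delta>0$ such that, for $\gg_{u,v}x/\log^2x$ primes $\ell\le x$ with $\ell\equiv u\pmod v$, the number $n=(\ell-1)/2$ is either a prime or a product $qq'$ of primes with $n^\alpha\le q\le n^{1/2-\delta}$.

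\begin{la}\label{sieve}
Let $D\neq1,3$ be a squarefree integer. There are $\gg_Dx/\log^2x$ admissible primes $\ell\le x$ with $\big(\frac D\ell\big)=-1$.
\end{la}

\begin{proof}
Let $v=48\prod p$, the product being over the primes $p\ge5$ dividing $D$. Consider the classes $u$ modulo $v$ with $u\equiv11\pmod{12}$ and $u\not\equiv0,1\pmod p$ for these $p$. They satisfy the hypothesis of Heath-Brown's result, and the large primes which it provides are admissible. The symbol $(\frac D\ell)$ is constant on each class, so it suffices to find one class where it is $-1$.

If $D$ has a prime factor $p\ge5$, the symbol changes sign when $u\bmod p$ is changed from $4$ to a nonresidue. If $D=\pm2$ or $\pm6$, it changes sign when $u\bmod16$ is changed from $3$ to $7$. If $D=-1$ or $-3$, it is always $-1$.
\end{proof}

Call an admissible prime $\ell$ \emph{suitable} for $E$ if $\ell\in\mathcal P$ and $a_\ell-2$ is prime to $(\ell-1)/2$. As with Artin's conjecture in \cite{HB}, in general we can only produce such primes for one of several candidates.

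\begin{prop}\label{suitable}
1). Suppose that $E$ has no complex multiplication, and let $D\ne1,3$ be squarefree. Then at least one of $E$ and $E^D$ has infinitely many suitable primes.

2). If $E$ has complex multiplication by a field $K\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$, then $E$ has infinitely many suitable primes.
\end{prop}

\begin{proof}
1). By Elkies \cite{Elkies}, $a_\ell=0$ for only $O(x^{3/4})$ primes $\ell\le x$. So Lemma~\ref{sieve} gives infinitely many admissible $\ell$ with $(\frac D\ell)=-1$ and $a_\ell\ne0$. We show that every large such $\ell$ is suitable for one of the two curves. Their traces of Frobenius at $\ell$ are $b=a_\ell$ and $b=-a_\ell$.

Let $q$ be the least and $q'$ the greatest prime factor of $(\ell-1)/2$; they may be equal. For large $\ell$ we have $q>3$ and $q'>2\sqrt\ell+2$. If $q'\mid b-2$, then $b=2$ by Hasse's bound, and so $q\mid b-2$ too. Thus $b-2$ is prime to $(\ell-1)/2$ if and only if $q\nmid b-2$.

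If $a_\ell=\pm1$, take the curve with $b=-1$. Otherwise neither trace is $0$ or $1$, and $q$ cannot divide both $a_\ell-2$ and $-a_\ell-2$.

2). Write $K=\Q(\sqrt{-D})$ with $D>0$ squarefree, so $D\ne1,3$. By Lemma~\ref{sieve} there are $\gg x/\log^2x$ admissible primes in $(\sqrt x,x]$ which split in $K$. Let $x$ be large. For each of these primes, $a_\ell\neq0$, and $a_\ell$ is the trace of an element $\varpi\in\mathcal O_K$ of norm $\ell$. As noted in $\S5$, only $O(\sqrt x)$ of them have $a_\ell=1$.

Suppose that a prime $q$ divides both $a_\ell-2$ and $(\ell-1)/2$. Then $q>x^{1/8}$, and $q$ divides the trace $a_\ell-2$ and the norm $\ell+1-a_\ell$ of $\varpi-1$. So $q\mid(\varpi-1)^2$. Since $q$ is unramified in $K$, we get $\varpi=1+q\beta$ with $\beta\in\mathcal O_K$ and $0<|\beta|\le2\sqrt x/q$. The number of such pairs $(q,\beta)$ is
\[ \ll\sum_{q>x^{1/8}}\frac{x}{q^2}\ll x^{7/8}, \]
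and each pair determines $\ell$. The remaining primes are suitable.
\end{proof}

\subsection{Adding one real cyclotomic tower}

\begin{prop}\label{tower}
Let $T$ be a finite set of primes $p\equiv11\pmod{12}$ not dividing $N$. For every sufficiently large suitable prime $\ell$,
\[ L(\chi)\ne0\ \Longrightarrow\ L(\chi\xi)\neq0\qquad\text{for all }\chi\in Y_T,\ \xi\in Y_\ell. \]
\end{prop}

\begin{proof}
In this proof the implied constants may depend on $T$. The order of any $\chi\in Y_T$ is composed of odd primes dividing $\prod_{p\in T}p(p-1)$. In particular it is prime to $6$, and $\omega(\ord\chi)\ll1$. Put $n=(\ell-1)/2$. Every prime factor of $n$ is at least $\ell^{1/4}$. So for large $\ell$ the numbers $\ord\chi$, $n$ and $\ell$ are pairwise coprime, whatever $\chi$ is.

Suppose that $L(\chi)\ne0$ and $L(\chi\xi)=0$. Then $\xi\ne1$. Write $\xi=\psi\kappa$, with $\psi$ a character modulo $\ell$ of order dividing $n$ and with $\kappa\in X_\ell$. We have
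\[ i(\chi\xi)=i(\chi)\frac{\ell-1}{\ord\psi}\le\frac{2r_Tn}{\ord\psi}, \]
and Proposition~\ref{analytic} gives $\ell\le m(\chi\xi)<i(\chi\xi)^9$. For large $\ell$ this excludes $\ord\psi=n$. Hence either $\psi=1$, or $\psi$ has prime order $q\ge\ell^{1/4}$. The same inequality gives $m(\chi\xi)\ll\ell^9$, so that
\begin{equation}\label{heights}
H(\chi)\ll\log\ell,\qquad\text{and}\qquad H(\chi\psi)\ll\ell^{3/4}\log\ell.
\end{equation}

If $\psi=1$, then \eqref{heights} and Lemma~\ref{wild} give $L(\chi\kappa)\neq0$, a contradiction. So $\psi$ has prime order $q\geq\ell^{1/4}$.

We claim that $L(\chi\psi)\ne0$. Otherwise Proposition~\ref{descent} gives
\[ (a_\ell-\zeta-\zeta^{-1})\theta(\chi)\in q\Z[\chi],\qquad\zeta=\chi(\ell). \]
By \eqref{heights}, $q>H(\chi)^2$ for large $\ell$. Lemma~\ref{size} then gives $q\mid a_\ell-2$, which is impossible because $\ell$ is suitable.

It follows that $\kappa\ne1$. Apply part 2) of Proposition~\ref{descent} to the character $\chi\psi$, whose conductor is divisible by $\ell$. We get $\theta(\chi\psi)\in\ell\Z[\chi\psi]$. But $L(\chi\psi)\neq0$, and $\ell>H(\chi\psi)$ by \eqref{heights}. This contradicts Lemma~\ref{size}.
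\end{proof}

\subsection{Proof of Theorem B}
First let $E$ be any curve with $L(E,1)\ne0$ and with infinitely many suitable primes. Start with $T=\emptyset$ and apply Proposition~\ref{tower} repeatedly. We obtain suitable primes $\ell_1<\ell_2<\cdots$ such that $L(\chi)\ne0$ for all $\chi\in Y_{\{\ell_1,\dots,\ell_k\}}$ and all $k$. Let $S=\{\ell_1,\ell_2,\dots\}$. Then $L(\chi)\ne0$ for all $\chi\in Y_S$, and $E(\F_S)=E(\Q)$ by Proposition~\ref{kato} and the paragraph after it.

It remains to see which twists have infinitely many suitable primes. In the case of complex multiplication all of them do, by part 2) of Proposition~\ref{suitable}. In the other case, suppose that $E^{D_1}$ and $E^{D_2}$ both have only finitely many. Applying part 1) to $E^{D_1}$, we see that the squarefree part of $D_1D_2$ is $1$ or $3$. Hence there are at most two such twists. This completes the proof of Theorem B. \qed

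\begin{rem}
We do not expect the exceptional twists to exist. For such a curve, $\ell-1$ and $a_\ell-2$ would have a common prime factor at least $\ell^{1/4}$ for every large admissible $\ell$ with $a_\ell\ne0,1$, but we are unable to rule this out. It would also be desirable to take $S$ of positive density in Theorem A. The difficulty lies in the characters of conductor $r^2$ and order $r$, where $r$ is a product of many primes of similar size. Neither Lemma~\ref{size} nor Proposition~\ref{analytic} applies to them, and there are too many of them for the count in Proposition~\ref{dense}.
\end{rem}

\end{document}
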